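\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\dcal{{\mathcal{D}}}
\def\scal{{\mathcal{S}}}
\def\mcal{{\mathcal{M}}}
\def\czero{{\mathcal{C}^0}}

\title{A short proof of the Quillen equivalences between simplicial sets, diffeological spaces, and arc-generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara constructed a model structure on the category $\dcal$ of diffeological spaces and proved that it is Quillen equivalent to those of simplicial sets and of arc-generated spaces. We give a short proof of both equivalences. The main point is that the unit $K\to S^\dcal|K|_\dcal$ is natural, up to homotopy, for smooth maps from finite polyhedra. This follows from barycentric subdivision and the classical carrier lemma. The proof needs no homology, covering spaces, transversality or sheaf theory, and it constructs no smooth homotopy.
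\end{abstract}

\section{Introduction}

Write $\scal$, $\dcal$, and $\czero$ for the categories of simplicial sets, diffeological spaces, and arc-generated spaces. The last are the topological spaces whose topology is determined by the continuous maps from $\mathbb{R}$. In \cite{K1}, Kihara made $\dcal$ into a model category and factored the classical adjoint pair $|\ |:\scal\rightleftarrows\czero:S$ into two adjoint pairs
\[
|\ |_\dcal:\scal\rightleftarrows\dcal:S^\dcal
\qquad\text{and}\qquad
\widetilde{\cdot}:\dcal\rightleftarrows\czero:R .
\]
This paper gives a new proof of the main theorem of \cite{K2}, which later appeared as \cite[Theorem 1.5]{K3}.

\begin{thm}[Kihara]\label{main}
Each of the following adjoint pairs is a Quillen equivalence:
\begin{itemize}
\item[(1)] $|\ |_\dcal:\scal\rightleftarrows\dcal:S^\dcal$;
\item[(2)] $\widetilde{\cdot}:\dcal\rightleftarrows\czero:R$.
\end{itemize}
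\end{thm}

Set $TK=S^\dcal|K|_\dcal$. The substance of the theorem is that the unit $i_K:K\to TK$ is a weak equivalence. Kihara proves this by developing singular and cellular homology in $\dcal$, passing to universal coverings, computing a fundamental group by transversality, and applying the homology Whitehead theorem. Clough \cite{C} obtains Part 1 from the shape theory of differentiable sheaves.

We compare homotopy groups directly. One may take $K$ to be a simplicial complex. The counit provides a retraction of $|i_K|:|K|\to|TK|$, so it is enough to deform every sphere in $|TK|$ into $|K|$. Such a sphere is represented by a smooth map $f$ from a triangulated sphere to $|K|_\dcal$. After subdivision, $f$ sends each simplex into a closed star $C$ of $K$. The complex $TC$ is weakly contractible for a formal reason, namely Ken Brown's lemma. The deformation can therefore be built one simplex at a time, as an ordinary continuous homotopy in the $CW$-complex $|TK|$.

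Section 2 states the results that we quote and derives the Quillen pairs. We quote only the construction of the model categories and textbook homotopy theory; no lemma of \cite{K2} is assumed. Remark \ref{earlier} describes the relation to earlier work. Section 3 contains the subdivision argument, and Section 4 deduces Theorem \ref{main}.

\section{The model structure on the category $\dcal$}

A {\sl diffeological space} is a set $X$ with a family of maps from open subsets of Euclidean spaces to $X$, called {\sl plots}. The family is required to contain the constant maps, to be stable under precomposition with $C^\infty$-maps, and to contain every map that is locally a plot. A map is {\sl smooth} if it takes plots to plots. A smooth injection $A\to X$ is a {\sl $\dcal$-embedding} if every plot of $X$ with values in $A$ is a plot of $A$. In that case, every smooth map to $X$ with values in $A$ is smooth as a map to $A$. A colimit in $\dcal$ is the colimit of the underlying sets with the final diffeology.

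The space $\widetilde{X}$ is the set $X$ with the final topology for its plots. The right adjoint $R$ of $\widetilde{\cdot}$ takes all continuous maps from Euclidean open sets as plots. See \cite[Section 2]{K1} for these notions.

The simplices $\Delta^0$ and $\Delta^1$ carry the diffeologies induced from Euclidean space. For $p\ge2$, Kihara gives $\Delta^p$ the final diffeology for the maps
\[
\Delta^{p-1}\times[0,1)\longrightarrow\Delta^p,\qquad (x,t)\longmapsto(1-t)e_i+t\,d^i(x)\qquad(0\le i\le p),
\]
where $e_i$ is the $i$th vertex and $d^i$ is the inclusion of the opposite face. The singular complex and the realization are
\[
S^\dcal X=\dcal(\Delta^\bullet,X),\qquad
|K|_\dcal=\operatorname*{colim}_{\Delta[p]\to K}\Delta^p ,
\]
and $|\ |_\dcal$ is left adjoint to $S^\dcal$. We use these diffeologies only through the next two results.

\begin{prop}[{\cite[Propositions 3.2, 5.1, and 7.1]{K1}}]\label{axioms}
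The simplices $\Delta^p$ have the following properties.
\begin{description}
\item[Axiom 1.] The topology of $\widetilde{\Delta^p}$ is the usual one.
\item[Axiom 2.] All affine maps $\Delta^p\to\Delta^q$ are smooth.
\item[Axiom 3.] The inclusion of the boundary $\dot\Delta[p]\subset\Delta[p]$ induces a $\dcal$-embedding $|\dot\Delta[p]|_\dcal\to\Delta^p$.
\end{description}
\end{prop}

\begin{thm}[{\cite[Theorem 1.3]{K1}}]\label{model}
There is a model structure on $\dcal$ with the following properties. A map $f$ is a weak equivalence exactly when $S^\dcal f$ is one. It is a fibration exactly when it has the right lifting property for the $\dcal$-embeddings $\Lambda^p_k\to\Delta^p$ of the horns. All objects are fibrant.
\end{thm}

The category $\scal$ has the Kan--Quillen model structure. In $\czero$, the weak equivalences are the weak homotopy equivalences and the fibrations are the Serre fibrations. Thus a map $g$ in $\czero$ is a weak equivalence, or a fibration, exactly when $Sg$ is one.

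Axiom 1 gives $S^\dcal R=S$. Since $\widetilde{\cdot}$ preserves colimits, it also shows that the underlying space of $|K|_\dcal$ is the usual $CW$-complex $|K|$. For $\sigma\in K_p$, let $\chi_\sigma:\Delta^p\to|K|_\dcal$ be the canonical map. These maps are jointly surjective, so the plots of $|K|_\dcal$ are the maps that locally have the form $\chi_\sigma\circ q'$ with $q'$ a plot of $\Delta^p$. The unit
\[
i_K:K\longrightarrow TK=S^\dcal|K|_\dcal
\]
sends $\sigma$ to $\chi_\sigma$.

The next two lemmas are known (cf.\ \cite[Section 9]{K1} and \cite{K2}). We include their proofs.

\begin{lem}\label{embedding}
If $C$ is a simplicial subset of $K$, then $|C|_\dcal\to|K|_\dcal$ is a $\dcal$-embedding.
\end{lem}

\begin{proof}
The map is injective because $|C|\to|K|$ is. Let $q$ be a plot of $|K|_\dcal$ with values in $|C|$, and let $u$ be a point of its domain. Near $u$, write $q=\chi_\sigma\circ q'$ with $q'$ a plot of $\Delta^p$ and $p$ as small as possible. Then $\sigma$ is nondegenerate.

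Suppose that $\sigma\notin C$. The open cell of $\sigma$ is then disjoint from $|C|$, so $q'$ takes values in the boundary of $\Delta^p$. By Axiom 3, $q'$ is a plot of $|\dot\Delta[p]|_\dcal$. Near $u$, it therefore factors smoothly through some $d^i:\Delta^{p-1}\to\Delta^p$, contradicting the choice of $p$. Hence $\sigma\in C$, and $q$ is a plot of $|C|_\dcal$ near $u$.
\end{proof}

\begin{lem}\label{pairs}
\begin{itemize}
\item[(1)] Both $(|\ |_\dcal,S^\dcal)$ and $(\widetilde{\cdot},R)$ are Quillen pairs, and $S^\dcal X$ is a Kan complex for every $X$.
\item[(2)] The functor $T$ preserves weak equivalences. In particular, if $|C|$ is contractible, then $|TC|$ is weakly contractible.
\end{itemize}
\end{lem}

\begin{proof}
(1) Lemma \ref{embedding} gives $|\Lambda_k[p]|_\dcal=\Lambda^p_k$. By adjunction, $f$ is a fibration in $\dcal$ exactly when $S^\dcal f$ is a Kan fibration. Thus $S^\dcal$ preserves and reflects both fibrations and weak equivalences. Since $S^\dcal R=S$, the functor $R$ preserves both classes as well. Finally, $S^\dcal X$ is Kan because $X$ is fibrant.

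(2) By Ken Brown's lemma \cite[Lemma 1.1.12]{Ho}, a left Quillen functor preserves weak equivalences between cofibrant objects. All simplicial sets are cofibrant, so $|\ |_\dcal$ preserves weak equivalences, and hence so does $T$. For the last assertion, apply $T$ to $C\to\Delta[0]$ and note that $T\Delta[0]=\Delta[0]$.
\end{proof}

We regard a simplicial complex as a simplicial set by choosing a total order on its vertices; subcomplexes receive the induced order. Its realization is the usual polyhedron with the weak topology. The following facts are classical and do not involve $\dcal$.

\begin{lem}\label{classical}
Let $K$ and $L$ be simplicial sets.
\begin{itemize}
\item[(1)] The unit $K\to S|K|$ is a weak equivalence.
\item[(2)] If $K$ is a Kan complex, then every continuous map $|L|\to|K|$ is homotopic to the realization of a simplicial map $L\to K$.
\item[(3)] There are a simplicial complex $K'$ and weak equivalences $K\to S|K|\leftarrow K'$.
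\end{itemize}
\end{lem}

\begin{proof}
Part 1 is Milnor's theorem (\cite{M}; see also \cite[Section I.11]{GJ}). If $K$ is Kan, then $K\to S|K|$ is a weak equivalence of Kan complexes, hence a simplicial homotopy equivalence. Part 2 follows by adjunction. Every $CW$-complex is homotopy equivalent to a simplicial complex \cite[Theorem 2C.5]{Ha}, so there is a homotopy equivalence $|K'|\to|K|$ with $K'$ a simplicial complex. Its adjunct $K'\to S|K'|\to S|K|$ is a weak equivalence by Part 1, which proves Part 3.
\end{proof}

\begin{rem}\label{earlier}
The closest earlier work is \cite{K2} itself. From it we keep three formal steps: the reduction to the unit, the replacement of $K$ by a weakly equivalent simplicial set, and the deduction of Part 2 from Part 1. The observation that Axiom 2 permits barycentric subdivision is also Kihara's; he uses it to prove excision. Our Section 3 and Proposition \ref{unit} replace the rest of his proof. That part consists of the homology theory of \cite[Section 3]{K2} and the arguments on minimal complexes, coverings and simple connectivity in \cite[Section 4.1]{K2}. It relies in turn on smooth deformations of punctured simplices and on the identification of $\pi_*(S^\dcal X)$ with the smooth homotopy groups \cite[Theorem 1.4]{K1}. We need neither.

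Clough \cite[Section 7.1.1]{C} recovers the model structure together with Part 1 by identifying the weak equivalences with the shape equivalences of the $\infty$-topos of differentiable sheaves. Pavlov \cite{P} proves the analogue of Part 1 for sheaves of sets on manifolds and extended simplices, using a local model structure on simplicial presheaves and the nerve theorem. These theories give much more than Theorem \ref{main}, but they rest on descent for open covers. Our proof uses no descent or excision theorem.

The tools of Section 3 are old. The inductive construction in Lemma \ref{carrier} is the carrier lemma (see \cite[Lemma 10.1]{B}). The use of open stars comes from the proof of the simplicial approximation theorem (see \cite[Section 2.C]{Ha}). Jardine \cite{J} treats the classical pair $(|\ |,S)$ by simplicial approximation. What we add is the use of the spaces $|TC|$ as carriers, and the resulting Proposition \ref{natural}.
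\end{rem}

\section{Smooth maps between diffeological polyhedra}

In this section, $K$ is a simplicial complex and $L$ is a finite simplicial complex. A simplex $\tau$ of such a complex is viewed as a nonempty finite set of vertices, and $|\tau|$ denotes the corresponding closed simplex.

A smooth map $f:|L|_\dcal\to|K|_\dcal$ has an underlying continuous map $\widetilde f:|L|\to|K|$. It also has a right adjunct
\[
f^\vee=S^\dcal f\circ i_L:L\longrightarrow TK,\qquad \tau\longmapsto f\circ\chi_\tau .
\]
This gives two continuous maps $|f^\vee|$ and $|i_K|\circ\widetilde f$ from $|L|$ to $|TK|$. We shall prove that they are homotopic. All homotopies below are continuous and free.

\begin{defn}
A {\sl contractible carrier} for $f$ assigns to each simplex $\tau$ of $L$ a subcomplex $C_\tau$ of $K$ such that
\begin{itemize}
\item[(i)] $f(|\tau|)\subset|C_\tau|$;
\item[(ii)] $C_\rho\subset C_\tau$ whenever $\rho\subset\tau$;
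\item[(iii)] $|C_\tau|$ is contractible.
\end{itemize}
\end{defn}

\begin{lem}\label{carrier}
If a smooth map $f:|L|_\dcal\to|K|_\dcal$ has a contractible carrier, then $|f^\vee|\simeq|i_K|\circ\widetilde f$.
\end{lem}

\begin{proof}
Set $Y_\tau=|TC_\tau|$. This is a $CW$-subcomplex of $|TK|$, and it is weakly contractible by (iii) and Lemma \ref{pairs}(2). By (ii), $Y_\rho\subset Y_\tau$ for $\rho\subset\tau$.

Both maps send $|\tau|$ into $Y_\tau$. For $|i_K|\circ\widetilde f$, this follows from (i) and the inclusion $i_K(C_\tau)\subset TC_\tau$. For $|f^\vee|$, condition (i) and Lemma \ref{embedding} show that $f\circ\chi_\tau$ is smooth as a map to $|C_\tau|_\dcal$. In other words, $f^\vee(\tau)$ is a simplex of $TC_\tau$.

We now construct a homotopy $H:|L|\times I\to|TK|$ between the two maps, with $H(|\tau|\times I)\subset Y_\tau$, by induction on $\dim\tau$. On the boundary sphere of the ball $|\tau|\times I$, the map $H$ is prescribed by the two given maps and by the homotopies on the proper faces of $\tau$. It takes values in $Y_\tau$ there. Since $Y_\tau$ is weakly contractible, it extends to a map $|\tau|\times I\to Y_\tau$.
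\end{proof}

Subdivision removes the hypothesis on $f$.

\begin{prop}\label{natural}
For every smooth map $f:|L|_\dcal\to|K|_\dcal$, we have $|f^\vee|\simeq|i_K|\circ\widetilde f$. That is, the square
\[
\begin{tikzcd}[column sep=large]
{|L|} \arrow[r,"\widetilde f"] \arrow[d,"{|i_L|}"'] & {|K|} \arrow[d,"{|i_K|}"]\\
{|TL|} \arrow[r,"{|S^\dcal f|}"] & {|TK|}
\end{tikzcd}
\]
commutes up to homotopy.
\end{prop}

\begin{proof}
For $x\in|K|$, let $s_x$ be the smallest simplex of $K$ with $x\in|s_x|$. The open stars $\operatorname{st}(v)=\{x\mid v\in s_x\}$ of the vertices form an open cover of $|K|$. By the Lebesgue number lemma, $L$ has an iterated barycentric subdivision $L'$ each of whose closed simplices is mapped by $f$ into some $\operatorname{st}(v)$. Let
\[
h:|L'|_\dcal\longrightarrow|L|_\dcal
\]
be the canonical bijection. It maps each simplex of $L'$ affinely into a simplex of $L$, so it is smooth by Axiom 2. The map $\widetilde h$ is a homeomorphism. We do not need $h^{-1}$ to be smooth.

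\medskip\noindent
{\sl Step 1: $h$ has a contractible carrier.}
Assign to a simplex $\tau$ of $L'$ the smallest simplex of $L$ that contains $h(|\tau|)$, together with its faces. Conditions (i)--(iii) are immediate.

\medskip\noindent
{\sl Step 2: $fh$ has a contractible carrier.}
For a simplex $\tau$ of $L'$, set
\[
V_\tau=\{v\mid fh(|\tau|)\subset\operatorname{st}(v)\},\qquad
C_\tau=\{s\in K\mid s\cup V_\tau\text{ is a simplex of }K\}.
\]
The set $V_\tau$ is nonempty by the choice of $L'$. If $x\in fh(|\tau|)$, then $V_\tau\subset s_x$. Hence $V_\tau$ is a simplex of $K$, the subcomplex $C_\tau$ is its closed star, and $s_x\in C_\tau$. This proves (i). If $\rho\subset\tau$, then $V_\rho\supset V_\tau$, so $C_\rho\subset C_\tau$. This proves (ii). Finally, fix $v\in V_\tau$. Then $s\cup\{v\}\in C_\tau$ for every $s\in C_\tau$, so $C_\tau$ is a cone with apex $v$. This proves (iii).

\medskip\noindent
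{\sl Step 3: Conclusion.}
Applying Lemma \ref{carrier} first to $h$ and then to $fh$, we obtain
\[
|f^\vee|\circ\widetilde h
=|S^\dcal f|\circ|i_L|\circ\widetilde h
\simeq|S^\dcal f|\circ|h^\vee|
=|(fh)^\vee|
\simeq|i_K|\circ\widetilde f\circ\widetilde h .
\]
Composing with the continuous map $\widetilde h^{-1}$ gives the result.
\end{proof}

\section{The Quillen equivalences}

\subsection{Proof of Theorem \ref{main}(1)}

\begin{lem}\label{criterion}
Let $F:\scal\rightleftarrows\mcal:G$ be a Quillen pair such that $G$ preserves and reflects weak equivalences. If the unit $K\to GFK$ is a weak equivalence for every $K$, then $(F,G)$ is a Quillen equivalence.
\end{lem}

\begin{proof}
The right adjunct of $g:FK\to X$ is the unit followed by $Gg$. It is therefore a weak equivalence exactly when $Gg$ is one, that is, exactly when $g$ is one.
\end{proof}

By Theorem \ref{model} and Lemmas \ref{pairs}(1) and \ref{criterion}, the following proposition proves Part 1 of Theorem \ref{main}.

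\begin{prop}\label{unit}
The unit $i_K:K\to TK$ is a weak equivalence for every simplicial set $K$.
\end{prop}

\begin{proof}
The unit is natural and $T$ preserves weak equivalences. By Lemma \ref{classical}(3) and the two-out-of-three property, we may thus assume that $K$ is a simplicial complex.

Let $r:|TK|\to|K|$ be the continuous map underlying the counit $|S^\dcal X|_\dcal\to X$ at $X=|K|_\dcal$. The triangle identity gives
\[
r\circ|i_K|=1_{|K|}.
\]

Let $n\ge0$ and $L=\dot\Delta[n+1]$, so that $|L|$ is an $n$-sphere. Let $u:|L|\to|TK|$ be a continuous map. Since $TK$ is a Kan complex, Lemma \ref{classical}(2) shows that $u$ is homotopic to the realization of a simplicial map $L\to TK$. By adjunction, this simplicial map is $f^\vee$ for a smooth map $f:|L|_\dcal\to|K|_\dcal$. Proposition \ref{natural} now gives $u\simeq|i_K|\circ\widetilde f$. Hence $r\circ u\simeq\widetilde f$, and so
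\[
u\simeq|i_K|\circ r\circ u .
\]

Consequently, if $r\circ u$ is null-homotopic, then so is $u$. For $n=0$, this says that $r$ is injective on path components. For $n\ge1$, it says that $r$ is injective on $\pi_n$ at every base point, because a based sphere that is freely null-homotopic extends over the ball and so represents the trivial class. On $\pi_0$, and on $\pi_n$ at every base point of $|K|$, the map $|i_K|_*$ is thus a right inverse of the injection $r_*$. It is therefore bijective.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}

By Lemma \ref{pairs}(1), $(|\ |_\dcal,S^\dcal)$ and $(\widetilde{\cdot},R)$ are Quillen pairs. The first is a Quillen equivalence by Part 1. Their composite $|\ |:\scal\rightleftarrows\czero:S$ is a Quillen equivalence by Lemmas \ref{classical}(1) and \ref{criterion}. If two among a composable pair of left Quillen functors and their composite are Quillen equivalences, then so is the third \cite[Corollary 1.3.15]{Ho}. Hence $(\widetilde{\cdot},R)$ is a Quillen equivalence. \qed

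\begin{rem}
The formula defining the diffeology of $\Delta^p$ was never used. Theorem \ref{main} therefore holds for every choice of diffeologies on the standard simplices for which Proposition \ref{axioms} and Theorem \ref{model} are valid. The proof in \cite{K2}, by contrast, uses further results established for Kihara's particular simplices.
\end{rem}

\end{document}
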